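\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{H\!H+H\!H}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\phi\varphi

\begin{document}

\title[The extension theorem for pseudomultipliers]
{A short proof of the extension theorem\\for pseudomultipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Agler and Young which
characterizes pseudomultipliers by their Pick kernels and extends them
from sets of uniqueness. The main step uses only linear algebra and the
extension of a bounded operator from a subspace of a Hilbert space.
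\end{abstract}

\maketitle

Let $\phi(z)=1/z$ on the punctured unit disc, and multiply the Szeg\H{o}
kernel by $1-\phi(\lambda)\bar\phi(\mu)$. The result is
$-1/(\lambda\bar\mu)$, which has one negative square. It also takes one
linear condition, $h(0)=0$, to ensure that $\phi$ multiplies a function
$h$ of the Hardy space $H^2$ back into $H^2$ without increasing its norm.
Agler and Young \cite{AY1} proved that these two counts agree in every
Hilbert function space with nonsingular kernel. They showed too that,
under a uniqueness hypothesis on its domain, a function for which the
count is at most $m$ extends to the whole underlying set, apart from at
most $m$ singularities. The extended function is called an
\emph{$m$-pseudomultiplier}. Our purpose is to give a short proof of this
result, which is the main theorem of \cite{AY1} and is Theorem
\ref{main} below.

The only earlier proof for general kernels that we know of is the original
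one. It decomposes an operator associated with each finite set of points,
passes to a weak operator limit along an ultrafilter, and factors the
resulting identity of kernels by means of an operator square root and an
isometry \cite[Lemmas 2.4 and 2.5]{AY1}. The sequels \cite{AY2, ALY}
take up other questions, on interpolation and on the structure of
singularities. For the Szeg\H{o} kernel there are more explicit results,
obtained from Schur complements and the Krein--Langer theorem \cite{BKR}
and from colligations on Pontryagin spaces \cite{ACDR}; these methods use
the special form of that kernel.

We shall need neither compactness nor any decomposition of a kernel. The
hypothesis on negative squares makes the formal adjoint $T$ of
multiplication by $\phi$ bounded on a subspace of codimension at most $m$
in its domain. If we extend this restriction to a bounded operator $S$,
then $T-S$ has rank at most $m$, and $S^*$ acts as multiplication by
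$\phi$ on the orthogonal complement of the range of $T-S$. That is the
whole of the main step, Lemma \ref{key}. The new values of $\phi$ are then
found as ratios of linear functionals.

The ingredients are familiar. The use of a maximal negative subspace is
standard for indefinite inner products \cite{B}. Extending a restriction
and subtracting is the device by which one compares the Gelfand and
approximation numbers of a bounded operator \cite{P}. Our observation is
that it applies directly to $T$, although $T$ need not even be closable.
From \cite{AY1} we take the operator $T$, which is used there on finite
sets of points, and the cross-multiplication in the second half of Lemma
\ref{ext}. In giving the multiplication operator its largest domain we
follow \cite{ALY}, and the first half of Lemma \ref{ext} is close to the
notion of ``seeing a vector'' in that paper. No result of any of these
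works is assumed.

Throughout, $m$ is a non-negative integer and $H$ is a Hilbert space of
complex functions on a set $\Omega$ with reproducing kernel $k$. Thus
$h(\lambda)=\ip{h}{k_\lambda}$ for $h\in H$ and $\lambda\in\Omega$, and
$k(\lambda,\mu)=\ip{k_\mu}{k_\lambda}$. We suppose $k$ to be
\emph{nonsingular}: the vectors $k_\lambda$ are linearly independent.
A subset $D$ of $\Omega$ is a \emph{set of uniqueness} for a class of
functions on $\Omega$ if members of the class which agree on $D$ are
equal. When $D$ is a set of uniqueness for $H$, the space $H|D$ of
restrictions is normed so that $h\mapsto h|D$ is unitary. We write
\[
\HH=\{f_1f_2+f_3f_4 : f_1,\dots,f_4\in H\}.
\]
A Hermitian kernel $K$ on $D$ has \emph{at most $m$ negative squares} if
each finite matrix $[K(\lambda_i,\lambda_j)]$, with $\lambda_i\in D$, has
at most $m$ negative eigenvalues, counting multiplicities.

\section{Pseudomultipliers and their graphs}

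It is convenient to express the definitions of \cite{AY1} in terms of a
single object. Let $\phi$ be a complex function whose domain
$D_\phi\subset\Omega$ is a set of uniqueness for $H$, and put
\[
G_\phi=\{(h,g)\in H\times H : g(\lambda)=\phi(\lambda)h(\lambda)
\text{ for all }\lambda\in D_\phi\}.
\]
This is a closed subspace of $H\times H$ in which $h$ determines $g$, so it
is the graph of a partially defined operator $M_\phi$. Call a subspace $E$
of $H$ \emph{$m$-admissible} for $\phi$ if it is closed, has codimension at
most $m$ and lies in the domain of $M_\phi$. The restriction $M_{\phi,E}$
of $M_\phi$ to such a subspace is bounded, by the closed graph theorem.
We set
\[
s_m(\phi)=\inf\{\|M_{\phi,E}\| : E\text{ is $m$-admissible for }\phi\}.
\]
A point $\alpha\in\Omega$ is a \emph{singularity} of $\phi$ if
$h(\alpha)=0\neq g(\alpha)$ for some $(h,g)\in G_\phi$. No point of
$D_\phi$ is a singularity. For $1/z$ on $H^2$, the pair $(z,1)$ shows
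that $0$ is one.

\begin{definition}\label{def}
The function $\phi$ is an \emph{$m$-pseudomultiplier} of $H$ if it has an
$m$-admissible subspace and $\Omega\setminus D_\phi$ has at most $m$
points, each of them a singularity of $\phi$.
\end{definition}

\noindent{\bf Notes.} 1. This is \cite[Definition 1.3]{AY1}, except that
the codimension is there written as $m$ rather than at most $m$. If
$\dim H\geq m$, neither the class of functions nor $s_m$ is affected, since
$E$ can be cut down to codimension $m$ without increasing
$\|M_{\phi,E}\|$. If $\dim H<m$, then ``at most'' is the reading required
by the first note after that definition.

2. The admissible subspaces, the number $s_m(\phi)$ and the singularities
depend on $\phi$ only through $G_\phi$.

3. For the space $H|D_\phi$ the underlying set is $D_\phi$ itself. Hence
$\phi$ is an $m$-pseudomultiplier of $H|D_\phi$ exactly when it has an
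$m$-admissible subspace, and $s_m(\phi)$ has the same value in $H|D_\phi$
as in $H$.

\section{The Pick kernel and the extension theorem}

The following is \cite[Theorem 2.1]{AY1}.

\begin{theorem}[Agler and Young]\label{main}
Suppose that $H$ has nonsingular kernel $k$ on $\Omega$, and that the
domain $D_\phi\subset\Omega$ of a complex function $\phi$ is a set of
uniqueness for both $H$ and $\HH$. Then these conditions are equivalent.
\begin{enumerate}
\item $\phi$ is an $m$-pseudomultiplier of $H|D_\phi$.
\item For some $t\geq0$ the Pick kernel
\[
K_t(\lambda,\mu)=\bigl(t^2-\phi(\lambda)\bar\phi(\mu)\bigr)k(\lambda,\mu)
\]
has at most $m$ negative squares on $D_\phi$.
\item $\phi$ extends to an $m$-pseudomultiplier $\psi$ of $H$.
\end{enumerate}
If they hold, then $\psi$ can be chosen so that
\begin{equation}\label{norms}
s_m(\phi)=s_m(\psi)=
\inf\{t\geq0 : K_t\text{ has at most $m$ negative squares}\}.
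\end{equation}
\end{theorem}

Here, as in \cite{AY1}, equation \eqref{norms} concerns the extension which
the proof constructs. We first show that it cannot be asserted of every
extension.

\begin{example}
Let $H$ be the Dirichlet space on the unit disc $\D$, with
$\|\sum a_nz^n\|^2=\sum(n+1)|a_n|^2$, and let $\phi(z)=z$ on
$\D\setminus\{\frac12\}$. The subspace $k_0^\perp$ gives
$s_1(\phi)^2\leq\frac32$. Extend $\phi$ to a function $\chi$ on $\D$ by
setting $\chi(\frac12)=0$. Then $\chi$ is a $1$-pseudomultiplier whose only
$1$-admissible subspace is $k_{1/2}^\perp$. Testing on $2z-1$ we find that
$s_1(\chi)^2\geq\frac{14}{9}>\frac32$.
\end{example}

\noindent{\it Proof of Theorem} \ref{main}.
Let $V$ be the algebraic span of $\{k_\lambda:\lambda\in D_\phi\}$. As $k$
is nonsingular, there is a linear map $T:V\to V$ with
$Tk_\lambda=\bar\phi(\lambda)k_\lambda$. By the reproducing property,
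\begin{equation}\label{dual}
(h,g)\in G_\phi\quad\Longleftrightarrow\quad
\ip{g}{x}=\ip{h}{Tx}\ \text{ for all }x\in V.
\end{equation}
For $t\geq0$ define a Hermitian form on $V$ by
\[
[x,y]_t=t^2\ip{x}{y}-\ip{Tx}{Ty},
\]
and call a subspace of $V$ \emph{negative} if $[x,x]_t<0$ for all its
non-zero vectors $x$. We have $[k_\mu,k_\lambda]_t=K_t(\lambda,\mu)$, and
each finite-dimensional subspace of $V$ lies in the span of finitely many
$k_\lambda$. So $K_t$ has at most $m$ negative squares if and only if every
negative subspace has dimension at most $m$.

\medskip
(3) $\Rightarrow$ (1). Since $G_\psi\subset G_\phi$, a subspace which is
$m$-admissible for $\psi$ is $m$-admissible for $\phi$.

\medskip
(1) $\Rightarrow$ (2). Let $E$ be any $m$-admissible subspace for $\phi$
and let $t=\|M_{\phi,E}\|$. Since $\dim H/E\leq m$, a subspace of $V$ of
dimension greater than $m$ contains a vector $x\neq0$ with $Tx\in E$.
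Taking $h=Tx$ in \eqref{dual} we get
\[
\|Tx\|^2=\ip{M_{\phi,E}Tx}{x}\leq t\,\|Tx\|\,\|x\|.
\]
Thus $[x,x]_t\geq0$, and the subspace is not negative. Hence $K_t$ has at
most $m$ negative squares.

\medskip
(2) $\Rightarrow$ (3). We first produce an admissible subspace, and then
enlarge the domain of $\phi$.

\begin{lemma}\label{key}
If $t\geq0$ and $K_t$ has at most $m$ negative squares, then $\phi$ has an
$m$-admissible subspace $E$ with $\|M_{\phi,E}\|\leq t$.
\end{lemma}

\begin{proof}
Choose a negative subspace $N$ of greatest dimension (possibly $N=\{0\}$),
and let
\[
W=\{x\in V : [x,y]_t=0\text{ for all }y\in N\}.
\]
Then $\dim V/W\leq\dim N\leq m$. If some $x\in W$ had $[x,x]_t<0$, then
$N+\C x$ would be a larger negative subspace. Therefore
$\|Tx\|\leq t\|x\|$ for all $x\in W$.

Extend $T|W$ by continuity to the closure of $W$, and by zero on $W^\perp$,
to obtain an operator $S$ on $H$ with $\|S\|\leq t$. Since $T-S$ vanishes
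on $W$, the space $(T-S)V$ has dimension at most $m$. Let $E$ be its
orthogonal complement in $H$. For $h\in E$ and $x\in V$,
\[
\ip{h}{Tx}=\ip{h}{Sx}=\ip{S^*h}{x}.
\]
By \eqref{dual}, $E$ is $m$-admissible and $M_{\phi,E}=S^*|E$, which has
norm at most $t$.
\end{proof}

\begin{lemma}\label{ext}
Let $\Sigma$ be the set of singularities of $\phi$. Then $\phi$ extends to
a function $\psi$ on $\Omega\setminus\Sigma$ with $G_\psi=G_\phi$. If
$\phi$ has an $m$-admissible subspace $E$, then $\Sigma$ has at most $m$
points.
\end{lemma}

\begin{proof}
Let $\alpha\in\Omega\setminus\Sigma$. On $G_\phi$ the linear functional
$(h,g)\mapsto g(\alpha)$ vanishes wherever $(h,g)\mapsto h(\alpha)$ does.
There is therefore a scalar $\psi(\alpha)$ such that
\[
g(\alpha)=\psi(\alpha)h(\alpha)\quad\text{for all }(h,g)\in G_\phi .
\]
For $\alpha\in D_\phi$ we can and do take $\psi(\alpha)=\phi(\alpha)$.
Then $G_\phi\subset G_\psi$ by construction, and $G_\psi\subset G_\phi$
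because $\psi$ extends $\phi$.

Now let $\alpha\in\Sigma$, and choose $(h_0,g_0)\in G_\phi$ with
$h_0(\alpha)=0\neq g_0(\alpha)$. For any $(h,g)\in G_\phi$ the products
$g_0h$ and $gh_0$ both equal $\phi h_0h$ on $D_\phi$. As $D_\phi$ is a set
of uniqueness for $\HH$, they agree at $\alpha$, and so $h(\alpha)=0$. In
particular $k_\alpha\in E^\perp$. The vectors $k_\alpha$ are linearly
independent and $\dim E^\perp\leq m$, so $\Sigma$ has at most $m$ points.
\end{proof}

Suppose that (2) holds. Take $E$ from Lemma \ref{key} and $\psi$ from Lemma
\ref{ext}. The domain of $\psi$ contains $D_\phi$, so it is a set of
uniqueness for $H$, and its complement $\Sigma$ has at most $m$ points.
Since $G_\psi=G_\phi$, these points are singularities of $\psi$, the
subspace $E$ is $m$-admissible for $\psi$, and $s_m(\psi)=s_m(\phi)$. This
proves (3) and the first equality in \eqref{norms}.

Finally, consider the set of numbers $t$ in \eqref{norms}. By the proof of
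(1) $\Rightarrow$ (2) it contains $\|M_{\phi,E}\|$ for every $m$-admissible
$E$, and by Lemma \ref{key} each of its members is at least $s_m(\phi)$.
Its infimum is therefore $s_m(\phi)$. \qed

\medskip
We end the section with a remark on the operators used in the applications
in \cite{AY1}. A finite-dimensional subspace which is negative for one
value of $t$ is negative for all nearby values, so the infimum in
\eqref{norms} is attained. Apply Lemma \ref{key} with $t=s_m(\phi)$, let
$A$ be the orthogonal projection onto $E^\perp$, and let $L=S^*(1-A)$. Then
$A$ has rank at most $m$, $\|L\|=s_m(\phi)$, and
\[
(Lh)(\lambda)=\phi(\lambda)\bigl(h(\lambda)-(Ah)(\lambda)\bigr)
\quad\text{for }h\in H,\ \lambda\in D_\phi .
\]
This is the representation in parts (2) and (3) of \cite[Lemma 2.5]{AY1},
with the positive contraction $A$ now a projection.

\section{The construction for the Szeg\H{o} kernel}

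Let us follow the proof through our opening example. Here $H=H^2$,
$\phi(z)=1/z$ on $\D\setminus\{0\}$, and $m=t=1$. From
$k_\lambda=1+\bar\lambda zk_\lambda$ we obtain
\[
Tx=zx+\ell(x)1\quad\text{for }x\in V,
\]
where $\ell$ is the linear functional with $\ell(k_\lambda)=1/\bar\lambda$.
It follows that $[x,y]_1=-\ell(x)\overline{\ell(y)}$, and so $W=\ker\ell$
for every choice of $N$. Letting $\lambda\to0$ shows that $\ell$ is
unbounded. Thus $W$ is dense in $H^2$, and $S$ is the unilateral shift. The
range of $T-S$ consists of the constants, $E=zH^2$, and $M_{\phi,E}$ is the
restriction of the backward shift to $E$.

In this example $T$ agrees with the bounded operator $S$ on a dense
subspace but not on all of $V$, so that $T$ is not closable. This is why
the codimension of $W$ in Lemma \ref{key} is counted algebraically, in $V$,
before any closure is taken.

\end{document}
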